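\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\Delta}

\begin{document}

\title[The inverse first-passage time problem with randomized ties]{Existence and uniqueness in the inverse first-passage time problem with randomized ties\\ for arbitrary c\`adl\`ag processes}
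\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G07, 60G40; 60G51, 60J25}
\keywords{inverse first-passage time problem, c\`adl\`ag process, randomized stopping time, stable matching}

\begin{abstract}
Let $X$ be a real-valued c\`adl\`ag process and $U$ an independent uniform random variable. Given functions $b$ and $u$, stop as soon as $X_t>b(t)$, or $X_t=b(t)$ and $U>u(t)$. We show that if $X$ is quasi-left-continuous, then every distribution on $(0,\infty]$ is the law of such a time, and that this time is unique under a locality condition. The result contains the existence theorem of Klump and Savov and needs neither of its assumptions on the marginals and on the crossing of boundaries. It covers all L\'evy processes, all Feller processes and all continuous processes. For an arbitrary c\`adl\`ag process it holds for an explicit modification, and we give a necessary and sufficient condition for it to hold for the process itself. The proof discretizes the state space along curves and leaves time continuous.
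\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\geq0}$ be a real-valued process. For a function $b$ with values in $[-\infty,\infty]$, the first-passage time and the crossing time are
\[
\tau_b\coloneqq\inf\{t>0:X_t\geq b(t)\},\qquad \tau_b'\coloneqq\inf\{t>0:X_t>b(t)\}.
\]
The inverse first-passage time problem prescribes a random variable $\xi>0$ and asks for a function $b$ with $\tau_b\eqd\xi$.

The problem originates in a question of Shiryaev. Stopping times with a given law were constructed in \cite{DG}, and Anulova \cite{Anu} obtained a boundary for reflected Brownian motion by discretizing time. Existence and uniqueness were proved for diffusions and atomless laws in \cite{CCCS}, and for Brownian motion and general laws in \cite{EJ} and \cite{BEES}. Uniqueness for reflected Brownian motion is treated in \cite{KK}, and Brownian motion reflected at its maximum in \cite{DZ}. There are also variants in which the starting point is part of the unknown \cite{JKV,DP}, or in which the process is killed at a finite rate depending on its position relative to the boundary \cite{EHW,Mer}. The most general existence theorem that we know is due to Klump and Savov \cite[Theorem~2.3]{KS}. It gives a lower semicontinuous solution for every finite $\xi>0$ under three assumptions:
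\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} the law of $X_t$ is diffuse for every $t>0$;
\item\label{E2} $X$ is right-continuous and quasi-left-continuous;
\item\label{E3} $\tau_b=\tau_b'$ almost surely for every lower semicontinuous $b$.
\end{enumerate}
Their uniqueness theorem \cite[Theorem~2.8]{KS} assumes in addition that $X$ is a stochastically monotone Markov process, together with a support condition.

Assumptions \ref{E1} and \ref{E3} exclude ties between the process and the boundary. They fail for Markov chains, for compound Poisson processes started at a point, and for Brownian motion reflected at an upper end point. For such processes there are laws without a lower semicontinuous solution. The Neyman--Pearson lemma meets a similar obstacle and overcomes it by randomizing on the critical level. We show that this remedy works for first-passage times, and that a single uniform variable $U$, drawn at time zero, is enough. Under \ref{E2} alone, every law is the law of
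\begin{equation}\label{eq:rule}
\inf\{t>0:\ X_t>b(t),\ \text{ or }\ X_t=b(t)\text{ and }U>u(t)\}
\end{equation}
for deterministic functions $b$ and $u$. This time lies between $\tau_b$ and $\tau_b'$, so under \ref{E3} we recover the theorem of \cite{KS}. We also determine exactly how far \ref{E2} can be weakened among c\`adl\`ag processes.

A discretization of time, as in \cite{Anu,KS}, does not lead to \eqref{eq:rule}. If the marginals are diffuse, the discrete problems have no ties, and their solutions cannot converge in probability to a time that depends on $U$. We instead view the problem as a stable matching of paths with times in the sense of \cite{GS}. Paths prefer early times, the time $t$ prefers paths with large $(X_t,U)$ in the lexicographic order, and $(b,u)$ plays the role of the cutoffs in \cite{AL}. For processes with finitely many values we construct the matching by a maximality argument, modelled on Sotomayor's proof of the existence of stable marriages \cite{Sot}. Its improvement step comes from Kellerer's duality theorem \cite{Kel,BGMS}. A general process is then approximated along the net of \emph{all} finite families of curves. The limiting boundary is itself such a curve, so the approximations eventually detect exact ties with it. All comparisons of stopping times rest on a quantitative form of the argument of Loynes \cite{Loy}; uniqueness results of this type for closed barriers appear in \cite{BEES}.

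Three features of the results deserve mention.
\begin{itemize}
\item The existence and uniqueness theorems assume nothing beyond c\`adl\`ag paths, once the process is replaced by an explicit modification.
\item The randomization, the modification and the locality condition in the uniqueness statement are all needed, as the examples in Section~\ref{s:main} show.
\item We also obtain solutions without randomization for processes outside the scope of \cite{KS}.
\end{itemize}

Section~\ref{s:main} contains the statements and examples. Existence and uniqueness are proved in Sections~\ref{s:existence} and~\ref{s:uniqueness}. Section~\ref{s:itself} deals with the unmodified process and Section~\ref{s:classical} with solutions without randomization. Two facts on one-sided limits are proved in the appendix.

\section{Main results}\label{s:main}

Throughout, $X$ is a real-valued process with c\`adl\`ag paths on a complete probability space, and $U$ is independent of $X$ and uniform on $(0,1)$. We put $\inf\emptyset=\infty$, $\sup\emptyset=-\infty$ and $e^{-\infty}=0$. The set
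\[
D\coloneqq\{t>0:\Pr(X_t\neq X_{t-})>0\}
\]
of fixed times of discontinuity is countable. For $t>0$ define
\[
\bar X_t\coloneqq\begin{cases}\max(X_t,X_{t-})&:t\notin D,\\ X_t&:t\in D.\end{cases}
\]
Then $\bar X_t=X_t$ almost surely for each $t$, so $\bar X$ is a modification of $X$.

\begin{definition}
A \emph{randomized boundary} is a pair of Borel functions $b:(0,\infty)\to[-\infty,\infty]$ and $u:(0,\infty)\to[0,1]$. For a Borel set $B\subseteq(0,\infty)$ let
\[
\tau^B_{b,u}\coloneqq\inf\{t\in B:\ X_t>b(t),\ \text{ or }\ X_t=b(t)\text{ and }U>u(t)\}.
\]
We omit $B$ if $B=(0,\infty)$ and omit $u$ if $u\equiv0$. A bar, as in $\bar\tau^B_{b,u}$, $\bar\tau_b$ or $\bar\tau_b'$, means that $X$ is replaced by $\bar X$.
\end{definition}

By the d\'ebut theorem, these are stopping times of the usual augmentation of the filtration generated by $X$ and $U$. The infimum need not be attained, and the following notion is a substitute for that.

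\begin{definition}
The pair $(b,u)$ is \emph{local for $X$} if, for every Borel set $B\subseteq(0,\infty)$,
\[
\tau^B_{b,u}=\tau_{b,u}\quad\text{almost surely on }\{\tau_{b,u}\in B\}.
\]
Locality for $\bar X$ is defined in the same way.
\end{definition}

Thus a path stopped at a time in $B$ is still stopped at that time when the boundary is removed outside $B$. If the infimum is attained, the pair is local. In particular $(b,0)$ is local for $X$ whenever $b$ is lower semicontinuous from the right, because then $X_{\tau_b}\geq b(\tau_b)$ on $\{0<\tau_b<\infty\}$. This includes all the boundaries considered in \cite{KS}.

\begin{theorem}[Existence]\label{existence}
For every c\`adl\`ag process $X$ and every random variable $\xi$ with values in $(0,\infty]$ there is a randomized boundary $(b,u)$, local for $\bar X$, such that
\[
\bar\tau_{b,u}\eqd\xi .
\]
It can be chosen such that
\begin{equation}\label{eq:canonical}
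b(t)=\sup\supp\Pr(X_t\in\cdot\,,\ \bar\tau_{b,u}>t),\qquad t>0.
\end{equation}
This function is lower semicontinuous from the right at every $t$, and lower semicontinuous at every $t\notin D$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniqueness}
Let $\tau$ and $\sigma$ be the passage times of $\bar X$ over two randomized boundaries that are local for $\bar X$. If they have laws $\mu$ and $\nu$ on $(0,\infty]$, then
\[
\E\left|e^{-\tau}-e^{-\sigma}\right|\leq\int_{(0,\infty)}e^{-t}\,|\mu-\nu|(\mathrm{d}t).
\]
In particular, $\mu=\nu$ implies $\tau=\sigma$ almost surely. The same holds with $X$ in place of $\bar X$.
\end{theorem}

\begin{remark}
The support condition (U3) of \cite{KS} expresses the values of a solution $b$ on a given set of times in terms of $\tau_b$. By Theorem~\ref{uniqueness}, the uniqueness theorem of \cite{KS} therefore holds without the Markov property, stochastic monotonicity, \ref{E1} or \ref{E3}. This part is only an application of Loynes' argument. Our main work is the proof of existence.
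\end{remark}

\subsection{The unmodified process}

Consider the following one-sided version of quasi-left-continuity, with respect to a filtration that satisfies the usual conditions and to which $X$ is adapted.
\begin{enumerate}[label=(Q)]
\item\label{Q} If stopping times $T_n$ increase to $T$, then $\limsup_{n}X_{T_n}\leq X_T$ almost surely on $\{T<\infty,\ T\notin D\}$.
\end{enumerate}
It allows arbitrary upward jumps and arbitrary jumps at fixed times.

\begin{theorem}[Solvability for $X$]\label{itself}
For a c\`adl\`ag process $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\bar\tau_g=\tau_g$ almost surely for every lower semicontinuous $g$.
\item $\bar\tau_{b,u}=\tau_{b,u}$ almost surely for every randomized boundary.
\item For every $\xi$ with values in $(0,\infty]$ there is a randomized boundary, local for $X$, with $\tau_{b,u}\eqd\xi$.
\item For every $\xi$ with values in $(0,\infty)$ there are a function $c:(0,\infty)\to[-\infty,\infty]$ and, on some extension of the probability space, a random set $M$ such that $\inf M\eqd\xi$ and
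\begin{equation}\label{eq:anyrule}
\{t>0:X_t>c(t)\}\subseteq M\subseteq\{t>0:X_t\geq c(t)\}.
\end{equation}
\end{enumerate}
These statements hold if $X$ satisfies \ref{Q}.
\end{theorem}

Statement (iv) allows any function and any way of deciding ties, even one that looks into the future. So if some way of deciding ties produces every law, the rule \eqref{eq:rule} does.

\begin{remark}\label{rem:E2}
A process satisfying \ref{E2} is almost surely c\`adl\`ag. Otherwise the successive crossing times of some rational interval, or the entrance times of $|X|$ into $[n,\infty)$, would increase to a finite limit along which $X$ does not converge in $\R$. Moreover, \ref{E2} gives $D=\emptyset$ and \ref{Q}. Hence \emph{under \ref{E2} alone, every law on $(0,\infty]$ is the law of the time \eqref{eq:rule} for a local pair $(b,u)$ with $b$ lower semicontinuous, and this time is unique.} This applies to every L\'evy process, every real-valued c\`adl\`ag Feller process and every continuous process.
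\end{remark}

\subsection{Solutions without randomization}

\begin{corollary}\label{classical}
Let $X$ be c\`adl\`ag and let $(b,u)$ be given by Theorem~\ref{existence}.
\begin{enumerate}[label=(\alph*)]
\item If $\bar\tau_b=\tau_b'$ almost surely for this one function $b$, then $\tau_b\eqd\xi$. This is the case under \ref{E2} and \ref{E3}. It is also the case if $X=Y+Z$, where $Y$ is any c\`adl\`ag process and $Z$ is an independent random variable with a diffuse law.
\item Let $C\subseteq(0,\infty)$ be countable, let $\xi$ take values in $C\cup\{\infty\}$, and let $X_t$ have a diffuse law for $t\in C$. Then $\tau_c\eqd\xi$, where $c=b$ on $C$ and $c=\infty$ elsewhere.
\item The law of $\xi$ is attained by $\bar X$ with a local pair whose second component is $\{0,1\}$-valued if and only if $\bar\tau_{b,u}$ is almost surely a function of $X$.
\end{enumerate}
\end{corollary}

Part (a) contains \cite[Theorem~2.3]{KS}; put $b(0)=b(\infty)=-\infty$ to obtain a boundary function in the sense used there. Part (b) shows that \ref{E1} alone suffices for all discrete laws if semicontinuity of the boundary is not required.

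\subsection{Examples}

\begin{example}[Randomization is needed]
Let $X$ be a Poisson process of rate $\lambda$ and let $\xi$ be exponential with rate $\theta>\lambda$. If $c(t)\leq0$ for some $t$, then $\tau_c$ is bounded. Otherwise $\Pr(\tau_c\geq t)\geq e^{-\lambda t}$ for all $t$. So no function $c$ gives $\tau_c\eqd\xi$. The randomized boundary $b\equiv0$, $u(t)=e^{-(\theta-\lambda)t}$ does attain this law.

The function $u$ can be rough. Let $X_t=-|t-Z|$ with $Z$ uniform on $(1,2)$. For any Borel function $u$ the pair $(0,u)$ is local, and its passage time has density $1-u$ on $(1,2)$.
\end{example}

\begin{example}[Locality is needed for uniqueness]
Let $X_t=(t-1)^+Z$ with $Z$ uniform on $(0,1)$, and let $\xi$ be uniform on $\{1,2\}$. Put $b=\infty$ on $(0,1)$ and $b(2)=-\infty$. The local choice $b(1)=0$, $u(1)=1/2$, $b=\infty$ on $(1,2)$ stops at time $1$ on $\{U>1/2\}$. The choice $b(1)=\infty$, $b(t)=(t-1)/2$ on $(1,2)$, $u\equiv0$ stops at time $1$ on $\{Z\geq1/2\}$. Both times have the law of $\xi$.
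\end{example}

\begin{example}[The modification is needed]
Let $Z$ be uniform on $(1,2)$ and
\[
X_t=t\one_{\{t<Z\}}-Z .
\]
Then $\bar\tau_0=Z$, $\bar X_Z=0$ and $\tau_0=\infty$. By Lemma~\ref{unattainable} below, the law of $Z$ is not attained by $X$ with any function and any way of deciding ties.

This process satisfies \ref{E1}, and it also satisfies \ref{E3}. Indeed, if $\tau_b<\tau_b'$, there is $t<\tau_b'$ with $X_t=b(t)$. Choose a rational $q\in(t,\tau_b')$, with $q<Z$ if $t<Z$. Then $-Z$ equals $\inf_{0<s\leq q}(b(s)-s)$ if $t<Z$, and $\inf_{0<s\leq q}b(s)$ if $t\geq Z$. So $Z$ lies in a fixed countable set. Thus \ref{E2} cannot be replaced by c\`adl\`ag paths in the theorem of \cite{KS}.
\end{example}

\section{Existence: Proof of Theorem~\ref{existence}}\label{s:existence}

The proof has two stages. We first solve the problem for a bounded process shifted by $U$. This needs no regularity of the paths, and for an integer-valued process the shift is exactly our rule for ties. We then apply the result to integer-valued functions of $(t,\bar X_t)$. The c\`adl\`ag property is used only in the second stage.

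Let $\mu$ be the law of $\xi$. We call a random time $\tau$ \emph{dominated} if $\tau>0$ almost surely and $\Pr(\tau\in B)\leq\mu(B)$ for all Borel sets $B\subseteq(0,\infty)$. The distance
\[
\dist(\tau,\sigma)\coloneqq\E\left|e^{-\tau}-e^{-\sigma}\right|
\]
is complete and metrizes convergence in probability of $[0,\infty]$-valued times.

\begin{proposition}\label{shift}
Let $\Omega_0$ be a Polish space with a Borel probability measure, let $N\in\N$, and let $Y:\Omega_0\times(0,\infty)\to[0,N-1]$ be Borel. Let $U$ be independent and uniform on $(0,1)$, and put
\[
W_t\coloneqq Y_t+U,\qquad H^B_c\coloneqq\inf\{t\in B:W_t>c(t)\},\qquad H_c\coloneqq H_c^{(0,\infty)} .
\]
Then there is a Borel function $c:(0,\infty)\to[0,N]$ such that $H_c$ has law $\mu$ and, for every Borel set $B\subseteq(0,\infty)$, we have $H^B_c=H_c$ almost surely on $\{H_c\in B\}$.
\end{proposition}

We prepare the proof with four lemmas. The first is Loynes' argument with an error term. In its applications, $A$ is the set of times at which the barrier of $\tau$ lies below that of $\sigma$.

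\begin{lemma}\label{loynes}
Let $\tau,\sigma$ be random times in $(0,\infty]$ and let $A\subseteq(0,\infty)$ be Borel. Put $f(t)=e^{-t}$ for $t\in A$, $f(t)=-e^{-t}$ for $t\notin A$, and
\[
\mathcal E\coloneqq\{\sigma<\tau,\ \sigma\in A\}\cup\{\tau<\sigma,\ \tau\notin A\}.
\]
Then
\[
\dist(\tau,\sigma)\leq\E[f(\tau)]-\E[f(\sigma)]+2\,\E\big[|f(\tau)-f(\sigma)|\one_{\mathcal E}\big].
\]
\end{lemma}

\begin{proof}
Outside $\mathcal E$ we have $f(\tau)\geq f(\sigma)$. Indeed, if $\tau<\sigma$ then $f(\tau)=e^{-\tau}\geq|f(\sigma)|$, and if $\sigma<\tau$ then $f(\sigma)=-e^{-\sigma}\leq-|f(\tau)|$. Hence
\[
|e^{-\tau}-e^{-\sigma}|\leq|f(\tau)-f(\sigma)|\leq f(\tau)-f(\sigma)+2|f(\tau)-f(\sigma)|\one_{\mathcal E}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lusin}
Let $\rho_n,\sigma_n$ be dominated times and $G_n$ events such that $|e^{-\rho_n}-e^{-\sigma_n}|\one_{G_n}\to0$ in probability. Then, for every Borel set $B\subseteq(0,\infty)$,
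\[
\Pr(G_n,\ \rho_n\in B,\ \sigma_n\notin B)\to0 .
\]
\end{lemma}

\begin{proof}
Let $K\subseteq B\subseteq O\subseteq(0,\infty)$ with $K$ compact and $O$ open. The probability is at most
\[
\mu(B\setminus K)+\mu(O\setminus B)+\Pr(G_n,\ \rho_n\in K,\ \sigma_n\notin O).
\]
The last term tends to zero, since $|e^{-s}-e^{-t}|$ is bounded away from zero for $s\in K$ and $t\notin O$. The other two terms can be made arbitrarily small.
\end{proof}

In the setting of Proposition~\ref{shift} we work on $\Omega\coloneqq\Omega_0\times(0,1)^2$ with coordinates $(\omega,U,V)$, where $V$ is a further independent uniform variable. Let $1/\eps\in\N$. A pair $(\tau,c)$ is \emph{$\eps$-admissible} if $c:(0,\infty)\to\{0,\eps,2\eps,\ldots,N\}$ is Borel, $\tau:\Omega\to[0,\infty]$ is Borel and non-decreasing in $V$, and
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\tau$ is dominated;
\item\label{A2} $\tau\leq H_c$ almost surely;
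\item\label{A3} for every Borel set $B\subseteq(0,\infty)$, we have $H^B_{c-\eps}\leq\tau$ almost surely on $\{\tau\in B\}$.
\end{enumerate}

We use the following consequence of Kellerer's duality theorem \cite{Kel}; see \cite[Proposition~2.1]{BGMS}. Let $\Omega_1,\Omega_2$ be Polish spaces with Borel probability measures, and let $E\subseteq\Omega_1\times\Omega_2$ be Borel. Then either $E\subseteq(N_1\times\Omega_2)\cup(\Omega_1\times N_2)$ for null sets $N_1$ and $N_2$, or some coupling of the two measures gives positive mass to $E$.

\begin{lemma}\label{approx}
There is an $\eps$-admissible pair $(\tau,c)$ such that $\tau$ has law $\mu$.
\end{lemma}

\begin{proof}
Write $(\tau',c')\preceq(\tau,c)$ if $\tau'\leq\tau$ almost surely and $c'\leq c$ everywhere. The bounded functional
\[
J(\tau,c)\coloneqq\int_{(0,\infty)}c\dd\mu-\E[e^{-\tau}]
\]
is monotone for this order. Start from the admissible pair $(\tau_1,c_1)=(\infty,N)$. Choose an admissible $(\tau_{n+1},c_{n+1})\preceq(\tau_n,c_n)$ whose value of $J$ is within $1/n$ of the infimum over all such pairs. Put $\tau=\inf_n\tau_n$ and $c=\inf_nc_n$.

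The pair $(\tau,c)$ is admissible. We have $\Pr(\tau<s)\leq\mu((0,s))$, so $\tau>0$ almost surely. For open $O\subseteq(0,\infty)$ we have $\Pr(\tau\in O)\leq\liminf_n\Pr(\tau_n\in O)\leq\mu(O)$. This gives \ref{A1}. Property \ref{A2} follows from $H_c=\inf_nH_{c_n}$. On $\{\tau_n\in B\}$ we have $H^B_{c-\eps}\leq H^B_{c_n-\eps}\leq\tau_n$, and $\Pr(\tau\in B,\tau_n\notin B)\to0$ by Lemma~\ref{lusin}. This gives \ref{A3}. By construction, no admissible pair below $(\tau,c)$ has a smaller value of $J$.

Let $\mu'(B)\coloneqq\mu(B)-\Pr(\tau\in B)$ for Borel sets $B\subseteq(0,\infty)$, and suppose that this measure has total mass $m>0$. Then $c\geq\eps$ everywhere. Indeed, $c(t)=0$ would imply $\tau\leq H_c\leq t$, so that the law of $\tau$ would be a probability measure on $(0,\infty)$ below $\mu$, and $m=0$. Apply the dichotomy to the measures $\Pr$ and $\mu'/m$ and to the Borel set
\[
E\coloneqq\{(\omega,U,V,t)\in\Omega\times(0,\infty):t<\tau,\ W_t>c(t)-\eps\}.
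\]

In the first case there is a Borel set $N_2$ with $\mu'(N_2)=0$ such that, almost surely, $W_t\leq c(t)-\eps$ for all $t<\tau$ outside $N_2$. Lower $c$ by $\eps$ outside $N_2$ and keep $\tau$. The new pair satisfies \ref{A1}--\ref{A3}, and $J$ has decreased by at least $\eps m$. This is a contradiction.

In the second case there is, on an extension of $\Omega$, a time $\rho$ with law $\mu'/m$ such that $(\omega,U,V,\rho)\in E$ with positive probability. Let $G$ be a further independent event of probability $m$. Put $\tau'=\rho$ if $G$ occurs and $(\omega,U,V,\rho)\in E$, and put $\tau'=\tau$ otherwise. Then $\tau'\leq\tau$, with strict inequality on an event of positive probability, and
\[
\Pr(\tau'\in B)\leq\Pr(\tau\in B)+\mu'(B)=\mu(B).
\]
So $(\tau',c)$ satisfies \ref{A1} and \ref{A2}. It satisfies \ref{A3} because $W_{\tau'}>c(\tau')-\eps$ on $\{\tau'<\tau\}$. These properties and $J$ depend only on the joint law of $(\omega,U,\tau')$. We may therefore replace $\tau'$ by the $V$-quantile of its conditional law given $(\omega,U)$. Since $\tau$ is non-decreasing in $V$, this quantile is at most $\tau$ almost surely. We have found an admissible pair below $(\tau,c)$ with a smaller value of $J$, again a contradiction. Hence $m=0$.
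\end{proof}

For $s\in(0,1)$ let $\vartheta_s:\Omega\to\Omega$ replace $U$ by $U+s$ modulo $1$. This map preserves $\Pr$, and
\begin{equation}\label{eq:rotation}
H^B_c\circ\vartheta_s=H^B_{c-s}\quad\text{on }\{U<1-s\}.
\end{equation}

\begin{lemma}\label{cauchy}
Let $(\tau,c)$ and $(\sigma,c')$ be admissible with parameters at most $\eps<1/4$, and let $\tau$ and $\sigma$ have law $\mu$. Then $\dist(\tau,\sigma)\leq16\sqrt\eps$.
\end{lemma}

\begin{proof}
The time $\sigma_s\coloneqq\sigma\circ\vartheta_s$ has law $\mu$. Partition $(0,\infty)$ into
\[
A=\{c\leq c'-s-\eps\},\qquad A'=\{c'-s\leq c-\eps\},\qquad F_s=\{|c-c'+s|<\eps\}.
\]
By \ref{A2}, \ref{A3} and \eqref{eq:rotation}, almost surely on $\{U<1-s\}$,
\begin{align*}
\sigma_s\in A\quad&\Longrightarrow\quad\tau\leq H_c\leq H^A_{c'-s-\eps}\leq\sigma_s,\\
\tau\in A'\quad&\Longrightarrow\quad\sigma_s\leq H_{c'-s}\leq H^{A'}_{c-\eps}\leq\tau .
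\end{align*}
So the event $\mathcal E$ of Lemma~\ref{loynes}, formed with $\tau$, $\sigma_s$ and $A$, has probability at most $s+\mu(F_s)$. Therefore $\dist(\tau,\sigma_s)\leq4s+4\mu(F_s)$. Each $t$ belongs to $F_s$ only for $s$ in an interval of length $2\eps$. Hence, for $h\in(0,1)$,
\[
\frac1h\int_0^h\dist(\tau,\sigma_s)\dd s\leq2h+\frac{8\eps}{h}.
\]
The same bound holds with $\sigma$ in place of $\tau$. Add the two bounds, use the triangle inequality and take $h=2\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shift}]
Take pairs $(\tau_n,c_n)$ from Lemma~\ref{approx} with parameters $\eps_n\to0$. By Lemma~\ref{cauchy} we may assume that $\tau_n$ converges almost surely to a time $\tau$, which has law $\mu$. Put $c\coloneqq\liminf_nc_n$. If $W_t>c(t)$, then $W_t>c_n(t)$ for infinitely many $n$. So \ref{A2} gives $\tau\leq H_c$ almost surely.

Fix a Borel set $B\subseteq(0,\infty)$ and $\delta\in(0,1)$. The sets
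\[
B_m\coloneqq\{t\in B:c_n(t)-\eps_n\geq c(t)-\delta\text{ for all }n\geq m\}
\]
increase to $B$. For $n\geq m$, \ref{A3} gives $H^B_{c-\delta}\leq H^{B_m}_{c_n-\eps_n}\leq\tau_n$ on $\{\tau_n\in B_m\}$. Let $n\to\infty$, using Lemma~\ref{lusin}, and then let $m\to\infty$. This yields $H^B_{c-\delta}\leq\tau$ almost surely on $\{\tau\in B\}$.

We have $H^B_{c-\delta}\leq H^B_c$, and \eqref{eq:rotation} gives $\E[\exp(-H^B_{c-\delta})]\leq\E[\exp(-H^B_c)]+\delta$. So $H^B_{c-\delta}$ increases to $H^B_c$ almost surely as $\delta\searrow0$. Consequently
\[
\tau\leq H_c\leq H^B_c\leq\tau\quad\text{almost surely on }\{\tau\in B\}.
\]
Taking $B=(0,\infty)$ and recalling $\tau\leq H_c$, we get $\tau=H_c$ almost surely. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
The statement depends only on the law of $X$, so we work on the product of the Skorokhod space with $(0,1)$. After an increasing homeomorphism of the state space, $X$ and its left limits take values in $(0,1)$ and boundaries take values in $[0,1]$. The values $0$ and $1$ now stand for $-\infty$ and $\infty$.

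For a finite set $\alpha$ of Borel functions $g:(0,\infty)\to[0,1]$ put
\[
\psi_\alpha(t,x)\coloneqq\sum_{g\in\alpha}\big(\one_{\{x\geq g(t)\}}+\one_{\{x>g(t)\}}\big).
\]
This function is non-decreasing in $x$, and
\begin{equation}\label{eq:gap}
\psi_\alpha(t,x')\geq\psi_\alpha(t,x)+1\quad\text{if $x<x'$ and $g(t)\in[x,x']$ for some $g\in\alpha$.}
\end{equation}
Apply Proposition~\ref{shift} to $Y_t=\psi_\alpha(t,\bar X_t)$. It gives a Borel function $c_\alpha$ such that, with
\[
R_\alpha(t)\coloneqq\{(x,v)\in(0,1)^2:\psi_\alpha(t,x)+v>c_\alpha(t)\},
\]
the time $\tau_\alpha\coloneqq\inf\{t>0:(\bar X_t,U)\in R_\alpha(t)\}$ has law $\mu$. This time is local: on $\{\tau_\alpha\in B\}$ the infimum may almost surely be restricted to $t\in B$.

\textbf{Step 1: the boundary.}
The set $\{S\in L^2(\Pr):0\leq S\leq1\}$ is compact and metrizable in the weak topology, because $L^2(\Pr)$ is separable. So is a countable power of this set. Direct the sets $\alpha$ by inclusion, and let $q$ range over the positive rationals. The net $\alpha\mapsto(\one_{\{\tau_\alpha>q\}})_q$ has a cluster point $(S_q)_q$. Define
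\begin{equation}\label{eq:defb}
g_q(t)\coloneqq\operatorname*{ess\,sup}_{\{S_q>0\}}X_t,\qquad b(t)\coloneqq\sup_{q>t}g_q(t),
\end{equation}
where an essential supremum over a null set is $0$. By Lemma~\ref{envelope}, each function $g_q\one_{(0,q)}$ has the semicontinuity properties stated in the theorem. Hence so does their supremum $b$, and $b$ is Borel.

Every neighbourhood of the cluster point is visited at some $\alpha$ containing any prescribed finite set. We can therefore choose a sequence $\alpha_n$ such that
\begin{itemize}
\item $\alpha_n$ contains $b$ and the constants $k/n$ for $0\leq k\leq n$;
\item $\one_{\{\tau_{\alpha_n}>q\}}\to S_q$ weakly in $L^2(\Pr)$ for every $q$.
\end{itemize}
We write $\psi_n,c_n,R_n,\tau_n$ for the corresponding objects.

\textbf{Step 2: asymptotically, $\tau_n$ lies between touching and crossing $b$.}
We claim that, in probability and for every Borel set $B\subseteq(0,\infty)$,
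\begin{align}
\big(e^{-\bar\tau_b'}-e^{-\tau_n}\big)^+&\to0,\label{eq:upper}\\
\big(e^{-\tau_n}-e^{-\bar\tau_b^B}\big)^+\one_{\{\tau_n\in B\}}&\to0.\label{eq:lower}
\end{align}
By Lemma~\ref{envelope}, almost surely on $\{S_q>0\}$ we have $\bar X_t\leq g_q(t)\leq b(t)$ for all $t<q$. Hence
\[
\Pr(\bar\tau_b'<q<\tau_n)\to\E\big[S_q\one_{\{\bar\tau_b'<q\}}\big]=0
\]
for every $q$, which gives \eqref{eq:upper}.

For \eqref{eq:lower}, fix $\delta>0$. Let $B_m$ be the Borel set of all $t$ such that either $b(t)\leq\delta$, or
\begin{equation}\label{eq:Bm}
\psi_n(t,b(t)-\delta)+1\leq c_n(t)\quad\text{for all }n\geq m .
\end{equation}
These sets increase to $(0,\infty)$. To see this, let $b(t)>\delta$. By \eqref{eq:defb} there is $q>t$ with $\E[S_q\one_{\{X_t>b(t)-\delta/2\}}]>0$. For all large $n$ the event $\{\tau_n>q,\ \bar X_t>b(t)-\delta/2\}$ is therefore non-empty. So there is $x'\in(b(t)-\delta/2,1)$ with $\psi_n(t,x')<c_n(t)$. If also $n>2/\delta$, the interval $[b(t)-\delta,x']$ contains a point $k/n$, and \eqref{eq:gap} gives the inequality in \eqref{eq:Bm}. By the definition of $B_m$,
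\begin{equation}\label{eq:near}
t\in B_m,\ n\geq m,\ (x,v)\in R_n(t)\quad\Longrightarrow\quad x>b(t)-\delta .
\end{equation}

Let $\eta>0$. By Lusin's theorem there are a compact set $K_0\subseteq B\setminus D$ on which $b$ is continuous and a finite set $F\subseteq B\cap D$ such that $K\coloneqq K_0\cup F$ satisfies $\mu(B\setminus K)<\eta$. The paths of $\bar X$ are upper semicontinuous at every point outside $D$, and the points of $F$ are isolated in $K$. So $\bar X-b$ is upper semicontinuous on the compact set $K$. It follows that
\[
\theta_\delta\coloneqq\inf\{t\in K:\bar X_t>b(t)-\delta\}
\]
increases to $\bar\tau_b^K\geq\bar\tau_b^B$ as $\delta\searrow0$. For $n\geq m$, locality of $\tau_n$ and \eqref{eq:near} give $\theta_\delta\leq\tau_n$ almost surely on $\{\tau_n\in K\cap B_m\}$. For these $n$, the expectation of the left-hand side of \eqref{eq:lower} is therefore at most
\[
\eta+\mu(K\setminus B_m)+\E\big[(e^{-\theta_\delta}-e^{-\bar\tau_b^B})^+\big].
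\]
Letting $m\to\infty$, then $\delta\searrow0$ and then $\eta\searrow0$ proves \eqref{eq:lower}.

\textbf{Step 3: convergence of $\tau_n$.}
Let $\sigma$, $c$ and $R$ be the objects $\tau_\alpha$, $c_\alpha$ and $R_\alpha$ for $\alpha=\{b\}$. Here $\psi_\alpha(t,x)$ equals $0$, $1$ or $2$ according as $x$ is below, equal to or above $b(t)$. Put
\[
I_-\coloneqq\{c\leq1\},\qquad I_0\coloneqq\{1<c<2\},\qquad I_+\coloneqq\{c\geq2\}.
\]
Then
\begin{equation}\label{eq:regions}
\begin{aligned}
R(t)&\supseteq\{x\geq b(t)\}&&\text{for }t\in I_-,\\
R(t)&=\{x>b(t)\}\cup\{x=b(t),\ v>c(t)-1\}&&\text{for }t\in I_0,\\
R(t)&\subseteq\{x>b(t)\}&&\text{for }t\in I_+ .
\end{aligned}
\end{equation}
We show that $\dist(\tau_n,\sigma)\to0$. Since $b\in\alpha_n$, \eqref{eq:gap} gives
\[
R(t)=\{(x,v):\psi_n(t,x)+v>\psi_n(t,b(t))+c(t)-1\}\quad\text{for }t\in I_0 .
\]
Thus $R_n(t)\supseteq R(t)$ on the Borel set
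\[
A_n\coloneqq\{t\in I_0:c_n(t)\leq\psi_n(t,b(t))+c(t)-1\},
\]
and $R_n(t)\subseteq R(t)$ on $I_0\setminus A_n$. By locality of both times, almost surely $\tau_n\leq\sigma$ on $\{\sigma\in A_n\}$ and $\sigma\leq\tau_n$ on $\{\tau_n\in I_0\setminus A_n\}$.

Apply Lemma~\ref{loynes} to $\tau_n$, $\sigma$ and $A=A_n\cup I_+$, and call the function there $f_n$. Up to a null set, $\mathcal E$ is the union of
\[
G_n^+\coloneqq\{\sigma<\tau_n,\ \sigma\in I_+\}\quad\text{and}\quad G_n^-\coloneqq\{\tau_n<\sigma,\ \tau_n\in I_-\}.
\]
On $G_n^+$ we have $\bar\tau_b'\leq\sigma<\tau_n$, by \eqref{eq:regions} and locality of $\sigma$. On $G_n^-$ we have $\tau_n<\sigma\leq\bar\tau_b^{I_-}$, by \eqref{eq:regions}. So \eqref{eq:upper} and \eqref{eq:lower} show that $|e^{-\tau_n}-e^{-\sigma}|\one_{G_n^\pm}\to0$ in probability. Lemma~\ref{lusin}, applied to the fixed sets $I_\pm$, now gives
\[
\Pr(G_n^+,\ \tau_n\notin I_+)+\Pr(G_n^-,\ \sigma\notin I_-)\to0 .
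\]
If both times lie in $I_+$, or both lie in $I_-$, then $|f_n(\tau_n)-f_n(\sigma)|=|e^{-\tau_n}-e^{-\sigma}|$. Hence $\E[|f_n(\tau_n)-f_n(\sigma)|\one_{\mathcal E}]\to0$. As $\tau_n$ and $\sigma$ have the same law, Lemma~\ref{loynes} gives $\dist(\tau_n,\sigma)\to0$.

\textbf{Step 4: identification of $\sigma$.}
Passing to the limit in \eqref{eq:upper} and \eqref{eq:lower}, with the help of Lemma~\ref{lusin}, we obtain almost surely
\begin{equation}\label{eq:sandwich}
\sigma\leq\bar\tau_b',\qquad\text{and}\qquad\bar\tau_b^B\leq\sigma\ \text{ on }\{\sigma\in B\}.
\end{equation}
Put $u=0$ on $I_-$, $u=c-1$ on $I_0$ and $u=1$ on $I_+$, and let
\[
R^*(t)\coloneqq\{x>b(t)\}\cup\{x=b(t),\ v>u(t)\}.
\]
By \eqref{eq:regions} we have $R^*(t)\subseteq R(t)\cup\{x>b(t)\}$ for all $t$. Together with \eqref{eq:sandwich} this gives $\sigma\leq\bar\tau_{b,u}$.

Now let $B\subseteq(0,\infty)$ be Borel. For $t\notin I_-$ we have $R(t)\subseteq R^*(t)$, so locality of $\sigma$ gives $\bar\tau^B_{b,u}\leq\sigma$ on $\{\sigma\in B\setminus I_-\}$. For $t\in I_-$ we have $R^*(t)=\{x\geq b(t)\}$, so \eqref{eq:sandwich} gives $\bar\tau^B_{b,u}\leq\bar\tau_b^{B\cap I_-}\leq\sigma$ on $\{\sigma\in B\cap I_-\}$. Altogether
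\[
\sigma\leq\bar\tau_{b,u}\leq\bar\tau^B_{b,u}\leq\sigma\quad\text{almost surely on }\{\sigma\in B\}.
\]
Hence $\bar\tau_{b,u}=\sigma$ almost surely, this time has law $\mu$, and $(b,u)$ is local for $\bar X$.

Finally, $\tau_n\to\sigma$ in probability implies $\one_{\{\sigma>q\}}\leq S_q\leq\one_{\{\sigma\geq q\}}$ almost surely. So $\bigcup_{q>t}\{S_q>0\}$ and $\{\sigma>t\}$ differ by a null set, and \eqref{eq:defb} becomes \eqref{eq:canonical}.
\end{proof}

\section{Uniqueness: Proof of Theorem~\ref{uniqueness}}\label{s:uniqueness}

At each time, the stopping regions of two randomized boundaries are nested. Locality turns this into an ordering of the passage times.

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Let $\tau=\bar\tau_{b,u}$ and $\sigma=\bar\tau_{c,w}$, and put
\[
A\coloneqq\{b<c\}\cup\{b=c,\ u\leq w\},\qquad A'\coloneqq(0,\infty)\setminus A .
\]
At times in $A$ the stopping region of $(b,u)$ contains that of $(c,w)$, and at times in $A'$ the reverse inclusion holds. By locality, almost surely,
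\[
\tau\leq\bar\tau^A_{c,w}=\sigma\ \text{ on }\{\sigma\in A\},\qquad\sigma\leq\bar\tau^{A'}_{b,u}=\tau\ \text{ on }\{\tau\in A'\}.
\]
So the event $\mathcal E$ of Lemma~\ref{loynes} is null, and
\[
\dist(\tau,\sigma)\leq\int f\dd(\mu-\nu)\leq\int e^{-t}\,|\mu-\nu|(\mathrm{d}t).
\]
The proof for $X$ is identical.
\end{proof}

\section{The unmodified process: Proof of Theorem~\ref{itself}}\label{s:itself}

We first reduce the comparison of $X$ and $\bar X$ to boundaries of a simple form. We then show that a boundary which is reached only by a left limit produces an unattainable law. Call $g:(0,\infty)\to(-\infty,\infty]$ \emph{elementary} if it is lower semicontinuous and $\{g<\infty\}$ is a compact subset of $(0,\infty)\setminus D$.

\begin{lemma}\label{elementary}
If $\Pr(\bar\tau_{b,u}<\tau_{b,u})>0$ for some randomized boundary, then $\Pr(\bar\tau_g<\tau_g)>0$ for some elementary $g$.
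\end{lemma}

\begin{proof}
For $v\in(0,1)$ consider the Borel set
\[
R\coloneqq\{(t,x)\in(0,\infty)\times\R:\ x>b(t),\ \text{ or }\ x=b(t)\text{ and }v>u(t)\},
\]
and let $T\coloneqq\inf\{t>0:(t,X_t)\in R\}$. By Fubini's theorem we can fix $v$ such that, with positive probability, $(t,\bar X_t)\in R$ for some $t<T$. Such a $t$ is a jump time outside $D$. The jump times of $X$ can be enumerated by a sequence of random variables. So there is a random time $\rho$ such that, with positive probability, $\rho<T$, $\rho\notin D$ and $(\rho,\bar X_\rho)\in R$. By inner regularity there is a compact set $C\subseteq R\setminus(D\times\R)$ with
\[
\Pr\big(\rho<T,\ (\rho,\bar X_\rho)\in C\big)>0 .
\]
The function $g(t)\coloneqq\inf\{x:(t,x)\in C\}$ is elementary, and $x\geq g(t)$ implies $(t,x)\in R$. On the last event we therefore have $\bar\tau_g\leq\rho<T\leq\tau_g$.
\end{proof}

\begin{lemma}\label{unattainable}
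Let $g$ be Borel and $T\coloneqq\bar\tau_g$. Assume that almost surely $0<T<\infty$ and $\bar X_T\geq g(T)$, and that $\Pr(T<\tau_g)>0$. Then there are no function $c$ and random set $M$ satisfying \eqref{eq:anyrule} and $\inf M\eqd T$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\coloneqq\inf M\eqd T$. Put
\[
c_*(t)\coloneqq\sup_{h>0}\ \inf_{s\in[t,t+h)}c(s).
\]
Each set $\{c_*>r\}$ is a union of non-degenerate intervals, so $c_*$ is Borel. By \eqref{eq:anyrule} and right-continuity, $X_t\leq c_*(t)$ for $0<t<\sigma$, and $X_\sigma\geq c_*(\sigma)$. Lemma~\ref{leftlimits} then gives, almost surely,
\begin{equation}\label{eq:weak}
\bar X_t\leq c_*(t)\ \text{ for }0<t<\sigma,\qquad\bar X_\sigma=X_\sigma .
\end{equation}
Let $A\coloneqq\{g\leq c_*\}$. If $T<\sigma$, then $g(T)\leq\bar X_T\leq c_*(T)$, so $T\in A$. If $\sigma<T$, then $c_*(\sigma)\leq X_\sigma<g(\sigma)$, so $\sigma\notin A$. Lemma~\ref{loynes} gives $\sigma=T$ almost surely. By \eqref{eq:weak} we get $X_T=\bar X_T\geq g(T)$. Thus $\tau_g\leq T$ almost surely, which is a contradiction.
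\end{proof}

\begin{proof}[Proof of Theorem~\ref{itself}]
Lemma~\ref{elementary} shows that (i) implies (ii).

Assume (ii). Applied to the boundary that equals $b$ on $B$ and $\infty$ elsewhere, it gives $\bar\tau^B_{b,u}=\tau^B_{b,u}$ almost surely. So the pair from Theorem~\ref{existence} is local for $X$ and satisfies $\tau_{b,u}\eqd\xi$. This is (iii), which clearly implies (iv).

Suppose that (i) fails. By Lemma~\ref{elementary} it fails for an elementary $g$. Let $K\coloneqq\{g<\infty\}$, and redefine $g(t_0)\coloneqq-\infty$ at one point $t_0>\max K$. Then $T\coloneqq\bar\tau_g$ takes values in $K\cup\{t_0\}$, and still $\Pr(T<\tau_g)>0$. Since $\bar X-g$ is upper semicontinuous on $K$, we have $\bar X_T\geq g(T)$. By Lemma~\ref{unattainable}, (iv) fails for $\xi=T$.

Finally, assume \ref{Q}. Let $g$ be elementary and $K\coloneqq\{g<\infty\}$. The stopping times $T_n\coloneqq\tau_{g-1/n}$ take values in $K\cup\{\infty\}$ and increase to a limit $T$. On $\{T<\infty\}$ we have $T\in K$, hence $T\notin D$, and $X_{T_n}\geq g(T_n)-1/n$. So \ref{Q} and lower semicontinuity give $X_T\geq g(T)$ there, and $\tau_g\leq T$ almost surely. On the other hand, Lemma~\ref{leftlimits} gives
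\[
T_n\leq\tau'_{g-1/n}=\bar\tau'_{g-1/n}\leq\bar\tau_g\leq\tau_g
\]
almost surely. Hence $\bar\tau_g=\tau_g$ almost surely, and (ii) follows from Lemma~\ref{elementary}.
\end{proof}

\section{Solutions without randomization: Proof of Corollary~\ref{classical}}\label{s:classical}

\begin{proof}[Proof of Corollary~\ref{classical}]
(a) Both $\tau_b$ and $\bar\tau_{b,u}$ lie between $\bar\tau_b$ and $\tau_b'$, which proves the first assertion. Under \ref{E2} the function $b$ is lower semicontinuous and $\bar\tau_b=\tau_b$ almost surely, by Remark~\ref{rem:E2} and Theorem~\ref{itself}. So \ref{E3} gives $\bar\tau_b=\tau_b'$.

Now let $X=Y+Z$, so that $\bar X=\bar Y+Z$. If $\bar\tau_b<q<\bar\tau_b'$ for a rational $q$, then
\[
Z=-\sup_{0<t\leq q}\big(\bar Y_t-b(t)\big).
\]
This has probability zero, since $Z$ is independent of $Y$ and has a diffuse law. With Lemma~\ref{leftlimits} we get $\bar\tau_b=\bar\tau_b'=\tau_b'$ almost surely.

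(b) By locality, $\bar\tau^C_{b,u}=\bar\tau_{b,u}$ almost surely. Almost surely, $\bar X_t=X_t\neq b(t)$ for all $t\in C$. Hence $\bar\tau^C_{b,u}=\tau_c$.

(c) A pair with $\{0,1\}$-valued second component does not use $U$. So the condition is necessary by Theorem~\ref{uniqueness}. Conversely, let $\bar\tau_{b,u}=T$ almost surely, where $T$ is a function of $X$. Write $T^B(v)$ for $\bar\tau^B_{b,u}$ with $U$ replaced by the number $v$. For almost every $v$ we have, almost surely, $T^{(0,\infty)}(v)=T$, and $T^B(v)=T$ on $\{T\in B\}$. Since $T^B(v)$ is monotone in $v$, this also holds for $v=1/2$. As $T^B(1/2)=\bar\tau^B_{b,w}$ with $w=\one_{\{u\geq1/2\}}$, the pair $(b,w)$ is local and has passage time $T$.
\end{proof}

\appendix

\section{One-sided limits along boundaries}

Both lemmas use the fact that, in any subset of $\R$, at most countably many points are isolated from the left or from the right. The countability of the set $F$ in the first proof is classical; see \cite[Lemma~A.1]{KS}.

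\begin{lemma}\label{leftlimits}
Let $c:(0,\infty)\to[-\infty,\infty]$ be any function. Almost surely, the following holds for all $t>0$: if $X_s\leq c(s)$ for all $s\in(0,t)$, then $\bar X_t\leq\max(X_t,c(t))$. In particular, $\bar\tau_c'=\tau_c'$ almost surely.
\end{lemma}

\begin{proof}
Let $F\coloneqq\{t>0:\liminf_{s\nearrow t}c(s)>c(t)\}$. Each $t\in F$ is isolated from the left in $\{c<r\}$ for some rational $r$. So $F$ is countable, and almost surely $\bar X_t=X_t$ for all $t\in F$. For $t\notin F$ the hypothesis gives $X_{t-}\leq\liminf_{s\nearrow t}c(s)\leq c(t)$.
\end{proof}

\begin{lemma}\label{envelope}
Let $G$ be an event and $g(t)\coloneqq\sup\supp\Pr(X_t\in\cdot\,,\,G)$. Then $g$ is lower semicontinuous from the right at every $t>0$, lower semicontinuous at every $t\notin D$, and Borel. Almost surely on $G$, we have $\bar X_t\leq g(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
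If $t_n\searrow t$, or if $t_n\to t\notin D$, then $X_{t_n}\to X_t$ almost surely. Hence $g(t)\leq\liminf_ng(t_n)$. In particular, $g$ differs from its lower semicontinuous envelope only on the countable set $D$, so it is Borel.

For rational $r$ let $C_r\coloneqq\{g\leq r\}$. Choose a countable dense subset $C_r'$ of $C_r$ that contains all points of $C_r$ which are isolated from at least one side. Almost surely on $G$, we have $\bar X_t=X_t\leq r$ for all $r$ and all $t\in C_r'$. Every other point $t$ of $C_r$ is a limit of points of $C_r'$ from both sides. So $X_t\leq r$ and $X_{t-}\leq r$ there as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anu} S.~V. Anulova, On Markov stopping times with a given distribution for a Wiener process, \emph{Theory Probab. Appl.} \textbf{25} (1980), 362--366.

\bibitem{AL} E.~M. Azevedo and J.~D. Leshno, A supply and demand framework for two-sided matching markets, \emph{J. Polit. Econ.} \textbf{124} (2016), 1235--1268.

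\bibitem{BEES} M.~Beiglb\"ock, M.~Eder, C.~Elgert and U.~Schmock, Geometry of distribution-constrained optimal stopping problems, \emph{Probab. Theory Related Fields} \textbf{172} (2018), 71--101.

\bibitem{BGMS} M.~Beiglb\"ock, M.~Goldstern, G.~Maresch and W.~Schachermayer, Optimal and better transport plans, \emph{J. Funct. Anal.} \textbf{256} (2009), 1907--1927.

\bibitem{CCCS} X.~Chen, L.~Cheng, J.~Chadam and D.~Saunders, Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions, \emph{Ann. Appl. Probab.} \textbf{21} (2011), 1663--1693.

\bibitem{DP} M.~H.~A. Davis and M.~R. Pistorius, Explicit solution of an inverse first-passage time problem for L\'evy processes and counterparty credit risk, \emph{Ann. Appl. Probab.} \textbf{25} (2015), 2383--2415.

\bibitem{DZ} S.~Deng and X.~Zhang, Distribution-constrained maximum stopping of maximum type, arXiv:2610.01585 (2026).

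\bibitem{DG} R.~M. Dudley and S.~Gutmann, Stopping times with given laws, \emph{S\'eminaire de Probabilit\'es XI}, Lecture Notes in Math. 581, Springer, 1977, 51--58.

\bibitem{EJ} E.~Ekstr\"om and S.~Janson, The inverse first-passage problem and optimal stopping, \emph{Ann. Appl. Probab.} \textbf{26} (2016), 3154--3177.

\bibitem{EHW} B.~Ettinger, A.~Hening and T.~K. Wong, The inverse first passage time problem for killed Brownian motion, \emph{Ann. Appl. Probab.} \textbf{30} (2020), 1251--1275.

\bibitem{GS} D.~Gale and L.~S. Shapley, College admissions and the stability of marriage, \emph{Amer. Math. Monthly} \textbf{69} (1962), 9--15.

\bibitem{JKV} S.~Jaimungal, A.~Kreinin and A.~Valov, The generalized Shiryaev problem and Skorokhod embedding, \emph{Theory Probab. Appl.} \textbf{58} (2014), 493--502.

\bibitem{Kel} H.~G. Kellerer, Duality theorems for marginal problems, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{67} (1984), 399--432.

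\bibitem{KK} A.~Klump and M.~Kolb, Uniqueness of the inverse first-passage time problem and the shape of the Shiryaev boundary, \emph{Theory Probab. Appl.} \textbf{67} (2023), 570--592.

\bibitem{KS} A.~Klump and M.~Savov, Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions, \emph{Ann. Appl. Probab.} \textbf{35} (2025), 1791--1827. Statement numbers refer to arXiv:2305.10967v1.

\bibitem{Loy} R.~M. Loynes, Stopping times on Brownian motion: some properties of Root's construction, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{16} (1970), 211--218.

\bibitem{Mer} J.~Mercer, Branching-selection particle systems and inverse first passage problems, arXiv:2606.13487 (2026).

\bibitem{Sot} M.~Sotomayor, A non-constructive elementary proof of the existence of stable marriages, \emph{Games Econom. Behav.} \textbf{13} (1996), 135--137.

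\end{thebibliography}

\end{document}
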